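\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[John Ellipsoid and the Center of Mass: Sharp Bounds]
{Sharp bounds for the John ellipsoid \\ and the center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much must the John ellipsoid of a convex body in $\R^n$ be inflated in
order to reach the center of mass? H.~Huang showed that a factor
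$n-C\sqrt{n\log n}$ may be needed, and that a factor $cn/\log n$ may be needed
for polytopes with $O(n^2)$ facets. We prove that the worst factor is
$n-\gamma\sqrt n-(2\sqrt\gamma+o(1))n^{1/4}$, where $\gamma=2.752\ldots$ is
given by the first zero of the Airy function. For polytopes with at most $m$
facets, we determine the order of both the worst factor and its distance from
$n$, for every $m\ge n+1$. In particular, $O(n)$ facets suffice to force a
factor $0.99n$, and a factor $O(\sqrt n)$ is guaranteed exactly when
$m\le n+O(\sqrt n)$.
\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a convex body with center of mass $x_K$, and let $B_K$ be
its John ellipsoid, the ellipsoid of largest volume inside $K$. Write $r_K$ for
the least factor by which $B_K$ must be scaled about its center to contain
$x_K$. Write $M_K$ for the least factor needed to cover half of the volume of
$K$. By John's theorem \cite{John}, both are at most $n$. The number $M_K$
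measures how well $B_K$ rounds the body for sampling algorithms, and this led
S.~Vempala to ask whether these factors are always much smaller than $n$.

H.~Huang \cite{Huang} proved that the conjectured bounds $r_K=O(\sqrt n)$ and
$M_K=O(\sqrt n)$ are equivalent, and that they are false. He constructed a body
$K$, and a polytope $P$ with $O(n^2)$ facets, such that
\[
 r_K\ge n-C\sqrt{n\log n},\qquad r_P\ge \frac{cn}{\log n}.
\]
We know of no later improvement of either bound, and of no upper bound of the
form $n-c\sqrt n$. The phenomenon is discussed again in \cite{HR} in connection
with approximation by polytopes. The distance between the two centers relative
to the chord through them, which is a different quantity, was studied by
E.~Safronenko \cite{Saf}, following \cite{MSW}.

Let $R(n)$ be the supremum of $r_K$ over convex bodies in $\R^n$, and let
$R(n,m)$ be the supremum over polytopes with at most $m$ facets. Let
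$-\alpha=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and put
\[
 \gamma:=4(\alpha/3)^{3/2}=2.752\ldots
\]
Throughout, $c,C>0$ are universal constants that may change from line to line,
and $a\asymp b$ means $cb\le a\le Cb$. Our main result is the following.

\begin{theorem}\label{main}
Let $n$ be sufficiently large.
\begin{enumerate}
\item We have
\[
 -C\ \le\ R(n)-\Big(n-\gamma\sqrt n-2\sqrt\gamma\,n^{1/4}\Big)\ \le\ Cn^{3/14}\log n .
\]
\item For every $m\ge n+1$,
\[
 R(n,m)\asymp\min\{m-n-1,\,n\},\qquad
 n-R(n,m)\asymp\sqrt n+\frac{n}{\sqrt{\log(2m/n)}} .
\]
\end{enumerate}
\end{theorem}

Remark: Since $3/14<1/4$, part (1) gives the first three terms of $R(n)$. By
part (2), the worst factor for $n^2$ facets is $n-\Theta(n/\sqrt{\log n})$, and
for every $\lambda<1$ a factor $\lambda n$ is forced by $C(\lambda)n$ facets. We
do not determine the true size of the remainder in (1), or the best constants
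in (2).

The same methods answer the question about half of the volume.

\begin{cor}\label{maincor}
Let $n$ be sufficiently large.
\begin{enumerate}
\item The supremum of $M_K$ over convex bodies in $\R^n$ lies between
$n-\gamma\sqrt n-Cn^{1/4}$ and $n-\gamma\sqrt n+Cn^{3/14}$.
\item For $m\ge n+1$, the supremum of $M_P$ over polytopes with at most $m$
facets is of order $\sqrt n+\min\{m-n,n\}$, and it is at least
$n-C\sqrt n-Cn/\sqrt{\log(2m/n)}$.
\end{enumerate}
\end{cor}

Thus the two conjectures hold for the class of polytopes with at most $m$ facets
if and only if $m\le n+O(\sqrt n)$.

Our examples have the form $Q\cap L$ introduced in \cite{Huang}, and $Q$ is the
cone from that paper. The new point is that the position of the center of mass
is governed by the ratio of surface area to volume of one slice of the body.
This leads to a Cheeger problem in a simplex or a cube. We treat it by the
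level set argument of Cheeger \cite{Cheeger}, which was applied to the cube by
Alon and Klartag \cite{AK}; see also Naor \cite{Naor} for its role in reverse
isoperimetry. The upper bound in (1) uses the classical dual method of bounding
a Cheeger constant from below by a vector field. We build the field from John's
decomposition and the Airy function. The quantity $n/\sqrt{\log(2m/n)}$, and the
use of products of blocks of dimension about $\log(m/n)$, also appear in the
work of Ball, B\"or\"oczky and Naor \cite{BBN} on isoperimetry for polytopes.
Their blocks are cross-polytopes, while ours have to be adapted to the cube.

Section 2 collects notation and background. Theorem \ref{main} is proved in
Section 3, and Corollary \ref{maincor} in Section 4.

\section{Notations and Preliminaries}

The Euclidean norm is $|\cdot|$ and its unit ball is $B_2^n$. Volume is taken in
the dimension of the ambient affine space. For a convex body $D$, let $h_D$ be
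its support function, $S_D$ its surface area measure and $S(D)$ its surface
area. We put
\[
 \omega(D):=\frac{S(D)}{\vol(D)},\qquad s_0:=\gamma\sqrt n .
\]
Note that $\omega(aD)=\omega(D)/a$ and
$\omega(D_1\times D_2)=\omega(D_1)+\omega(D_2)$.

A body is in John's position if $B_K=B_2^n$. The numbers $r_K$ and $M_K$ are
affine invariants. In John's position $r_K=|x_K|$, and $M_K$ is the median of
$|X|$ for $X$ uniformly distributed in $K$.

\subsection{John's Decomposition}

\begin{theorem}[\cite{John,Ball92}]\label{JP}
A convex body $K\supset B_2^n$ is in John's position if and only if there are
finitely many $u_i\in\partial K\cap S^{n-1}$ and $c_i>0$ with
$\sum c_iu_i\otimes u_i=I_n$ and $\sum c_iu_i=0$.
\end{theorem}

In particular, a product of bodies in John's position is in John's position.
Given such a decomposition, we have $\sum c_i=n$, and for $x\in\R^n$ and real
$b_i$,
\begin{equation}\label{frame}
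 \sum c_i\langle x,u_i\rangle^2=|x|^2,\qquad
 \Big|\sum c_ib_iu_i\Big|^2\le\sum c_ib_i^2 .
\end{equation}
Put $\sigma_i(x):=1-\langle x,u_i\rangle$. Then $\sum c_i\sigma_i(x)=n$ and
$\sum c_i\sigma_i(x)^2=n+|x|^2$. For $x\in K$ we have
$0\le\sigma_i(x)\le1+|x|$, and therefore
\begin{equation}\label{depth}
 0\le\sum c_i\sigma_i(x)\Big(1-\frac{\sigma_i(x)}{1+|x|}\Big)
 =\frac{|x|(n-|x|)}{1+|x|}\le n-|x| .
\end{equation}

\subsection{The Airy function}

The function $\Ai$ solves $\Ai''(z)=z\Ai(z)$ and decays superexponentially at
$+\infty$, together with its derivative. It is entire of order $3/2$, and its
zeros $-\alpha_1>-\alpha_2>\cdots$ are real and simple, with $\alpha_1=\alpha$
and $\alpha_j\asymp j^{2/3}$; see \cite[Chapter 9]{DLMF}.

For $z\ge0$ let $\psi(z)$ be the positive multiple of $\Ai(z-\alpha)$ with
$\int_0^\infty\psi^2=1$. Then $\psi(0)=0$, $\psi>0$ on $(0,\infty)$, and
$\psi''=(z-\alpha)\psi$. Multiplying this equation by $\psi$ and by $z\psi'$ and
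integrating gives $\int(\psi')^2=\alpha-\int z\psi^2=2\int z\psi^2-\alpha$. Hence
\begin{equation}\label{moments}
 \int_0^\infty z\psi^2=\frac{2\alpha}3,\qquad \int_0^\infty(\psi')^2=\frac\alpha3 .
\end{equation}
Let $\phi:=-\psi'/\psi$ on $(0,\infty)$. The differential equation and
Hadamard's factorization of $\Ai$ give
\begin{equation}\label{riccati}
 \phi'(z)=\phi(z)^2+\alpha-z=\sum_{j\ge1}(z-\alpha+\alpha_j)^{-2}.
\end{equation}
So $\phi'$ is positive and decreasing, $\phi'(z)\le z^{-2}+C$, and $\psi$ is
log-concave.

\subsection{Log-concave densities}

By the Brunn--Minkowski inequality, the volume of parallel slices of a convex
body is a log-concave function of the height. We need one standard tail bound.

\begin{lemma}\label{tail}
If $Z\ge0$ has a log-concave density and mean $\mu$, then
$\PP(Z\ge z)\le e^{1-z/\mu}$ for all $z>0$.
\end{lemma}

\begin{proof}
Suppose $\PP(Z\ge z)=e^{-a}$ with $0\le a<\infty$. The function
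$y\mapsto\PP(Z\ge y)$ is log-concave and equals $1$ at $0$, so it is at least
$e^{-ay/z}$ on $[0,z]$. Thus $\mu\ge\int_0^ze^{-ay/z}dy\ge z/(1+a)$.
\end{proof}

\subsection{Volume inequalities}

Minkowski's first inequality \cite{Schneider} states that for convex bodies
$D,D_1\subset\R^d$,
\begin{equation}\label{mink}
 \Big(\frac{\vol(D_1)}{\vol(D)}\Big)^{1/d}\le\frac1{d\vol(D)}\int h_{D_1}\,dS_D ,
\end{equation}
with equality for $D_1=D$. Ball's form of the Brascamp--Lieb inequality
\cite{Ball91} states that for $u_i,c_i$ as in Theorem \ref{JP} and integrable
$f_i\ge0$,
\begin{equation}\label{BL}
 \int_{\R^n}\prod f_i(\langle x,u_i\rangle)^{c_i}dx\le\prod\Big(\int_\R f_i\Big)^{c_i}.
\end{equation}
The next two lemmas are known; see \cite{CP,Gluskin} for the first and
\cite{FHK} for a more general form of the second. We include short proofs.

\begin{lemma}\label{volume}
A polytope $P\supset B_2^n$ with at most $m$ facets satisfies
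$\vol(P)^{1/n}\ge c/\sqrt{\log(2m/n)}$.
\end{lemma}

\begin{proof}
Let $v_j$ be the unit normals of the facets, let $g$ be a standard Gaussian
vector, and let $\lambda=\sqrt{2\log(2m/n)}$. By \v Sid\'ak's inequality
\cite{Sidak}, the probability that $|\langle g,v_j\rangle|\le\lambda$ for all
$j$ is at least the product of the individual probabilities. Hence
\[
 (2\pi)^{-n/2}\vol(\lambda P)\ge\PP(g\in\lambda P)\ge(1-e^{-\lambda^2/2})^m\ge e^{-n}.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{conevol}
Let $F$ be a facet of a polytope $P\subset\R^n$, $n\ge2$, and let $\rho$ be the
distance from $x_P$ to the hyperplane of $F$. Then
$\rho\vol(F)\le\frac n{n+1}\vol(P)$.
\end{lemma}

\begin{proof}
Let $f(z)$ be the volume of the slice of $P$ at distance $z$ from that
hyperplane. Let $f_0(z)=\vol(F)(1-z/H)_+^{n-1}$, where $H=n\vol(P)/\vol(F)$.
Then $f(0)=f_0(0)$ and $\int f=\int f_0$. Since $f^{1/(n-1)}$ is concave on its
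support, $f-f_0$ is first nonnegative and then nonpositive. So the mean $\rho$
of $f$ is at most the mean $H/(n+1)$ of $f_0$.
\end{proof}

\section{Proof of the main theorem}

We work in John's position, where $r_K=|x_K|$. In the constructions, points of
$\R^n$ are written as $(y,t)\in\R^{n-1}\times\R$, and
$K_t:=\{y:(y,t)\in K\}$.

\subsection{Construction of $Q\cap L$}

Let $u_1,\dots,u_l\in S^{n-2}$ and $c_i>0$ satisfy the two identities of Theorem
\ref{JP} in $\R^{n-1}$, and let
$\Gamma=\{y:\langle y,u_i\rangle\le1\text{ for all }i\}$. We will take $\Gamma$
to be a regular simplex or a cube. Following \cite[Section 3.1]{Huang}, put
\[
 Q:=\Big\{(y,t):\ -1\le t\le n,\ \ y\in\frac{n-t}{\sqrt{n^2-1}}\,\Gamma\Big\}.
\]
This cone has $l+1$ facets and is in John's position. Indeed, its contact points
$(\sqrt{1-n^{-2}}\,u_i,1/n)$ and $(0,-1)$, with weights $c_i/(1-n^{-2})$ and
$n/(n+1)$, satisfy Theorem \ref{JP}.

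\begin{prop}\label{lift}
Let $n\ge8$, let $D\subset\Gamma$ be a convex body, and let $0<b\le n/4$. Put
$\beta=1+4(b+2)^2/n^2$, and suppose that
\[
 \eta:=1-\frac1n-\frac{\beta\,\omega(D)}b>0 .
\]
Then there is a convex body $K\subset\R^n$ in John's position such that both
$|x_K|$ and $M_K$ are at least $n-b-1/\eta$. If $D$ is a polytope with $l'$
facets, then $K$ is a polytope with at most $l+l'+2$ facets.
\end{prop}

\begin{proof}
Let $t_0=n-b$ and $D'=(b/n)D$. Then $D'\subset Q_{t_0}$. Also
$D'\subset bB_2^{n-1}$, because $\Gamma\subset(n-1)B_2^{n-1}$. Let $\mathcal N$
be the set of outer unit normals of the facets of $D$ if $D$ is a polytope, and
$\mathcal N=S^{n-2}$ otherwise. Define $K:=Q\cap L$, where
\[
 L:=\Big\{(y,t):\ t\le t_0,\ \
 \langle y,v\rangle\le\beta+\frac t{t_0}\big(h_{D'}(v)-\beta\big)
 \text{ for all }v\in\mathcal N\Big\}.
\]
The bound on the number of facets is clear. We have $\beta\le2$ and
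$t_0\ge n/2$, so for $(y,t)\in B_2^n$ and $v\in\mathcal N$,
\[
 \langle y,v\rangle-\frac t{t_0}\big(h_{D'}(v)-\beta\big)
 \le\sqrt{1+\frac{(b+2)^2}{t_0^2}}\le\beta .
\]
Thus $B_2^n\subset K\subset Q$, and $K$ is in John's position.

Let $f(t)=\vol(K_t)$, and note that $K_{t_0}=D'$. For $z\ge0$ with
$f(t_0-z)>0$, apply \eqref{mink} to $D'$ and $K_{t_0-z}$. The measure $S_{D'}$
is concentrated on $\mathcal N$, and $\omega(D')=n\omega(D)/b$. So
\[
 \Big(\frac{f(t_0-z)}{f(t_0)}\Big)^{\frac1{n-1}}
 \le1-\frac z{t_0}+\frac z{t_0}\cdot\frac{\beta\omega(D')}{n-1}
 =1-\frac z{t_0}\cdot\frac{n\eta}{n-1},
\]
and hence $f(t_0-z)\le e^{-\eta z}f(t_0)$. The log-concave function
$z\mapsto e^{\eta z}f(t_0-z)$ on $[0,\infty)$ therefore attains its maximum at
$0$, and is nonincreasing. It follows that $f(t-z)\le e^{-\eta z}f(t)$ for all
$t\le t_0$. Integrating in $t$, we see that the last coordinate of a uniform
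point $X\in K$ satisfies
\[
 \PP(X_n\le t_0-z)\le e^{-\eta z}\qquad(z\ge0).
\]
So both the mean and the median of $X_n$ are at least $t_0-1/\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1): the lower bound}\label{sec:lower}

\begin{lemma}\label{simplex}
Let $\Gamma\subset\R^{n-1}$ be the regular simplex of inradius $1$, and let
$\omega_*$ be the infimum of $\omega(D)$ over convex bodies $D\subset\Gamma$.
Then $\omega_*\le\gamma n/\sqrt{n-1}$.
\end{lemma}

\begin{proof}
Let $Z$ have the density $p(z)=\prod_{i=1}^n\psi(z_i)^2$ on $[0,\infty)^n$. The
slice $\Sigma_\ell=\{z\in[0,\infty)^n:\sum z_i=\ell\}$ is a regular simplex of
inradius $\ell/\sqrt{n(n-1)}$. On $\Sigma_\ell$, the function $p$ is log-concave
and vanishes on the boundary. Its superlevel sets $\{p\ge r\}$, for $r$ strictly
between $0$ and the maximum, are convex bodies in $\Sigma_\ell$. By the coarea
formula,
\[
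 \int_{\Sigma_\ell}|\nabla p|\ge\int_0^\infty S(\Sigma_\ell\cap\{p\ge r\})\,dr
 \ge\frac{\omega_*\sqrt{n(n-1)}}{\ell}\int_{\Sigma_\ell}p .
\]
Integrate over $\ell$. Using Jensen's inequality, the Cauchy--Schwarz inequality
and \eqref{moments}, we get
\[
 \frac{\omega_*\sqrt{n(n-1)}}{2\alpha n/3}
 \le\E\,\frac{\omega_*\sqrt{n(n-1)}}{\sum Z_i}
 \le\E|\nabla\log p(Z)|\le2\sqrt{\alpha n/3}. \qedhere
\]
\end{proof}

For large $n$, the lemma provides $D\subset\Gamma$ with $\omega(D)\le s_0+1$.
Apply Proposition \ref{lift} with $b=s_0+\sqrt{s_0}$. Then $\beta=1+O(1/n)$, so
$b\eta\ge\sqrt{s_0}-2$ and $1/\eta\le\sqrt{s_0}+4$. We obtain a body $K$ with
\begin{equation}\label{lower}
 \min\{|x_K|,M_K\}\ge n-s_0-2\sqrt{s_0}-4 .
\end{equation}

\subsection{Expansion of sets far from the origin}

The upper bound rests on the fact that the part of $K$ near the sphere of radius
$n$ is thin, in the sense that its small neighborhoods have much larger volume.
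Fix
\[
 \delta:=n^{-2/7},\qquad\eps:=n^{-5/7},\qquad\text{so that}\quad
 \eps^2=\delta^5,\quad\eps n=1/\delta .
\]

\begin{prop}\label{expand}
Let $n$ be large, let $K\subset\R^n$ be in John's position, and let
$\sqrt n\le s\le n/2$. Let $F$ be either $\R^n$ or an affine hyperplane. Let
$A\subset K\cap F$ be a nonempty compact set on which $|x|\ge n-s$, and put
$A_\eps=\{x\in F:\dist(x,A)\le\eps\}$. Then, with volumes taken in $F$,
\[
 \vol(A_\eps)\ge\exp\Big(\eps n\,\frac{s_0}s-C\Big)\vol(A).
\]
\end{prop}

\begin{proof}
We construct a vector field of length at most $1$ whose divergence is large on
$A_\eps$. Take $u_i,c_i,\sigma_i$ as in Section 2.1, and set
\[
 \theta=\frac{2\alpha n}{3s}\le2\sqrt n,\qquad T=\delta^2n\ge\frac1\delta,\qquad
 \Lambda=\phi'(\delta)\le\frac C{\delta^2}\le C\delta n .
\]
For $z\in\R$ let $\bar z=\min\{\max\{z,\delta\},T\}$ and $\Phi(z)=\phi(\bar z)$.
The function $\Phi$ is Lipschitz, with derivative
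$\Phi'=\phi'1_{[\delta,T]}\in[0,\Lambda]$. Since $\phi'(T)\le C$ and
$1_{\{z>T\}}\le\delta\bar z$, equation \eqref{riccati} gives
\begin{equation}\label{ric2}
 \Phi'(z)\ge\Phi(z)^2+\alpha-(1+C\delta)\bar z-\Lambda1_{\{z<\delta\}} .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the linear subspace parallel to $F$.
For $x\in F$ put $z_i=\theta\sigma_i(x)+2\delta$ and
\[
 W=-\Pi\sum c_i\Phi(z_i)u_i,\qquad N=1+\sum c_i\Phi(z_i)^2,\qquad V=\frac W{\sqrt N}.
\]
The field $V$ is Lipschitz and tangent to $F$, and $|V|\le1$ by \eqref{frame}.

All derivatives below are taken along $F$ and hold almost everywhere. (If $z_i$
is constant on $F$, then $\Pi u_i=0$ and the $i$-th term contributes nothing.)
Since $\sum c_i(1-|\Pi u_i|^2)\le1$,
\[
 \dv W=\theta\sum c_i\Phi'(z_i)|\Pi u_i|^2\ge\theta\Big(\sum c_i\Phi'(z_i)-\Lambda\Big).
\]
By \eqref{frame},
$|\nabla N|\le2\theta\big|\sum c_i\Phi(z_i)\Phi'(z_i)u_i\big|\le2\theta\Lambda\sqrt N$.
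Therefore
\begin{equation}\label{div1}
 \dv V=\frac{\dv W}{\sqrt N}-\frac{\langle V,\nabla N\rangle}{2N}
 \ge\frac\theta{\sqrt N}\Big(\sum c_i\Phi'(z_i)-2\Lambda\Big).
\end{equation}

Now let $x\in A_\eps$, and choose $x_0\in A$ with $|x-x_0|\le\eps$. Write
$r=|x_0|\ge n/2$. For $0\le\sigma\le1+r$ we have
\[
 \min\{\theta\sigma,T\}\le\frac{\theta\sigma}{1-\delta}\Big(1-\frac\sigma{1+r}\Big)
 +\frac{T\sigma}{\delta(1+r)} ,
\]
because the first term suffices when $\sigma\le\delta(1+r)$, and the second
suffices otherwise. By \eqref{depth} and $\sum c_i\sigma_i(x_0)=n$,
\[
 \sum c_i\min\{\theta\sigma_i(x_0),T\}\le\frac{\theta s}{1-\delta}+2\delta n .
\]
Moreover,
$\bar z_i\le\min\{\theta\sigma_i(x_0),T\}+2\delta+\theta|\langle x-x_0,u_i\rangle|$,
and $\theta\sum c_i|\langle x-x_0,u_i\rangle|\le\theta\eps\sqrt n\le2\delta n$.
Hence
\begin{equation}\label{est1}
 \sum c_i\bar z_i\le\frac{2\alpha n}3+C\delta n .
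\end{equation}
If $z_i<\delta$, then $\theta|\langle x-x_0,u_i\rangle|>\delta$, since
$\sigma_i(x_0)\ge0$. By \eqref{frame},
\begin{equation}\label{est2}
 \Lambda\sum_{z_i<\delta}c_i\le\Lambda\frac{\theta^2\eps^2}{\delta^2}\le C\delta n .
\end{equation}
Combining \eqref{ric2}, \eqref{div1}, \eqref{est1} and \eqref{est2}, we find
that almost everywhere on $A_\eps$,
\[
 \dv V\ge\theta\,\frac{N+(\alpha/3-C\delta)n}{\sqrt N}
 \ge2\theta\sqrt{(\alpha/3-C\delta)n}\ge H,
\]
where $H:=(1-C\delta)ns_0/s>0$ with a suitable constant $C$.

Finally, let $\rho=\dist(\cdot,A)$ and $\chi=(e^{-H\rho}-e^{-H\eps})_+$ on $F$.
This is a Lipschitz function supported in $A_\eps$, and $\nabla\chi=0$ almost
everywhere on $A$. Integration by parts gives
\[
 H\int_{A_\eps}(e^{-H\rho}-e^{-H\eps})\le\int\chi\dv V\le\int|\nabla\chi|
 \le H\int_{A_\eps\setminus A}e^{-H\rho}.
\]
That is, $\vol(A)\le e^{-H\eps}\vol(A_\eps)$. Since $\eps n\delta=1$ and
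$s_0/s\le\gamma$, we have $H\eps\ge\eps ns_0/s-C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1): the upper bound}

Let $K$ be in John's position and put $s_K=n-|x_K|$. Since $\gamma<3$, we may
assume that $s_K\le3\sqrt n$. Let $v=x_K/|x_K|$, let $X$ be uniform in $K$, and
let $U=n-\langle X,v\rangle$. Then $\E U=s_K$. The density $f$ of $U$, given by
the normalized slice volumes, is log-concave, upper semicontinuous and supported
in $[0,2n]$.

Let $s_1$ be the least point with $f(s_1)\ge n^{-3}$, and let
$\mu=\E(U-s_1\mid U\ge s_1)$. Since $\PP(U<s_1)\le2n^{-2}$,
\begin{equation}\label{mean}
 s_1+\mu\le\frac{s_K}{1-2n^{-2}}\le s_K+1 .
\end{equation}
Put $s=\max\{s_1,\sqrt n\}\le4\sqrt n$ and $\eta=1-s_0/s$, so that $|\eta|\le2$.

Apply Proposition \ref{expand} to $F=\{\langle x,v\rangle=n-s_1\}$ and
$A=K\cap F$. As $B_2^n\subset K$, we have $A_\eps\subset(1+\eps)K$. So
$(1+\eps)^{-1}A_\eps$ lies in the slice of $K$ on which
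$n-\langle x,v\rangle=s_1+w$, where
\[
 w=\frac{\eps(n-s_1)}{1+\eps},\qquad|w-\eps n|\le1 .
\]
Therefore
\[
 f(s_1+w)\ge(1+\eps)^{-(n-1)}e^{\eps ns_0/s-C}f(s_1)\ge n^{-3}e^{-\eta w-C}.
\]
By log-concavity on $[s_1,s_1+w]$, the same lower bound, with a larger $C$,
holds on the whole interval $[s_1+w-1,s_1+w]$. Lemma \ref{tail}, applied to
$U-s_1$ conditioned on $U\ge s_1$, now gives
\[
 e^{1-(w-1)/\mu}\ge n^{-3}e^{-\eta w-C}.
\]
Taking logarithms and dividing by $w-1\asymp1/\delta$, we obtain
\[
 \frac{s_0}s+\frac1\mu\le1+C\delta\log n .
\]
Since $\gamma>1$, this rules out $s=\sqrt n$, so $s=s_1$. By the Cauchy--Schwarz
inequality and \eqref{mean},
\[
 (\sqrt{s_0}+1)^2\le(s_1+\mu)\Big(\frac{s_0}{s_1}+\frac1\mu\Big)
 \le(s_K+1)(1+C\delta\log n).
\]
Thus $s_K\ge s_0+2\sqrt{s_0}-Cn^{3/14}\log n$. Together with \eqref{lower}, this
proves Theorem \ref{main}(1). \qed

\subsection{Proof of Theorem \ref{main}(2): the examples}\label{sec:poly}

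We need polytopes in the cube that have few facets and a small value of
$\omega$.

\begin{lemma}\label{cube}
There is a universal integer $a\ge2$ such that, for every $k\ge1$, the cube
$[-1,1]^k$ contains a polytope $D$ with at most $a^k$ facets and
$\omega(D)\le a\sqrt k$.
\end{lemma}

\begin{proof}
Let $g$ be the even function on $(-1,1)$ that satisfies $g(1-2^{-j})=2j$ and is
affine on each interval $J_j=[1-2^{-j},1-2^{-j-1}]$, for $j=0,1,\dots$. Its
slope on $J_j$ is $2^{j+2}$, so $g$ is convex. Since $2<e^2$, both
$\int ge^{-g}$ and $\int(g')^2e^{-g}$ are finite.

Let $G(y)=\sum_{i=1}^kg(y_i)$, and let $Y$ have density $\kappa e^{-G}$ on
$(-1,1)^k$. For $r>0$ the set $D_r=\{G\le r\}$ is a convex body in the open
cube. The measure $d\nu=\kappa e^{-r}\vol(D_r)\,dr$ is the law of $G(Y)$ plus an
independent standard exponential variable. This and the coarea formula give
\[
 \int r\,d\nu=\E G(Y)+1\le Ck,\qquad
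 \int\omega(D_r)\,d\nu=\E|\nabla G(Y)|\le C\sqrt k .
\]
By Markov's inequality, there is $0<r\le3Ck$ with $\omega(D_r)\le3C\sqrt k$.

On each box $(\pm J_{j_1})\times\dots\times(\pm J_{j_k})$, the function $G$ is
affine, nonconstant and at least $2\sum j_i$. So $D_r$ meets at most
$2^k\binom{k+\lfloor r/2\rfloor}k\le2^{2k+r/2}$ boxes, and its boundary is
covered by that many hyperplanes. Hence $D_r$ is a polytope with at most
$2^{2k+r/2}$ facets.
\end{proof}

Let $k_0=(32a)^2$ and $k_0\le k\le n$. Split the $n-1$ coordinates into at most
$2n/k$ blocks of size at most $k$. Let $D$ be the product of the polytopes that
Lemma \ref{cube} provides for these blocks. Then
$D\subset\Gamma:=[-1,1]^{n-1}$, it has at most $2na^k$ facets, and
$\omega(D)\le2an/\sqrt k$.

Apply Proposition \ref{lift} with $b=8an/\sqrt k\le n/4$. Here $\beta\le2$, so
$\eta\ge1/4$. For all $n\ge k\ge k_0$ we obtain a polytope $P\subset\R^n$ in
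John's position such that
\begin{equation}\label{polyex}
 P\text{ has at most }na^{k+2}\text{ facets},\qquad
 \min\{|x_P|,M_P\}\ge n-\frac{9an}{\sqrt k}\ge\frac n2 .
\end{equation}

Given $m$, take $k=\min\{n,\lfloor\log_a(m/n)\rfloor-2\}$. If $k\ge k_0$, then
$k\ge c\min\{n,\log(2m/n)\}$, and \eqref{polyex} gives
\begin{equation}\label{gap}
 n-R(n,m)\le C\sqrt n+\frac{Cn}{\sqrt{\log(2m/n)}} .
\end{equation}
If $k<k_0$, then $m/n$ is bounded and \eqref{gap} is trivial.

Next we show that $R(n,m)\ge c\min\{j,n\}$, where $j=m-n-1\ge1$. Put
$a'=a^{k_0+2}$ and $d=\min\{n,\lfloor j/a'\rfloor\}$.

Suppose first that $d\ge k_0$. By \eqref{polyex} in dimension $d$ with $k=k_0$,
there is a polytope in $\R^d$ in John's position with at most $a'd\le j$ facets,
whose center of mass has norm at least $d/2$. If $d<n$, take its product with
the regular simplex of inradius $1$ in $\R^{n-d}$. The result is in John's
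position and has at most $m$ facets. So $R(n,m)\ge d/2\ge c\min\{j,n\}$.

If $d<k_0$, then $j$ is bounded. Take the regular simplex of inradius $1$ with a
vertex at $(0,n)$, and intersect it with $\{t\le1\}$. This polytope is in John's
position and has $n+2$ facets. The last coordinate of a uniform point has
density proportional to $(1-t/n)^{n-1}$ on $[-1,1]$. Its mean tends to
$1-\coth1\ne0$ as $n\to\infty$, so $R(n,m)\ge c$.

\subsection{Proof of Theorem \ref{main}(2): the upper bounds}

The two remaining inequalities follow from the next two propositions, together
with $R(n,m)\le R(n)\le n-\sqrt n$.

\begin{prop}
For large $n$, a polytope $P\subset\R^n$ in John's position with at most $m$
facets satisfies $n-|x_P|\ge cn/\sqrt{\log(2m/n)}$.
\end{prop}

\begin{proof}
Put $s=n-|x_P|$ and $\tau=1/\sqrt{\log(2m/n)}$. We may assume that $s\le n/2$.
Since $s\ge\sqrt n$ by part (1), we may also assume that $\tau\ge n^{-1/2}$.
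Let $\rho_i=\sigma_i(x_P)>0$. By Jensen's inequality and \eqref{BL},
\[
 e^{-n}\vol(P)\le\int_P\exp\Big(-\sum c_i\frac{\sigma_i(x)}{\rho_i}\Big)dx
 \le\prod\rho_i^{c_i}.
\]
Let $I=\{i:\rho_i\le(1+|x_P|)/2\}$. Then $\sum_{i\in I}c_i\rho_i\le2s$ by
\eqref{depth}, and $\sum_{i\notin I}c_i\le4$ because $\sum c_i\rho_i=n$. Use
$\log\rho_i\le\log(s/n)+n\rho_i/s$ for $i\in I$, and $\rho_i\le n+1$ otherwise.
With Lemma \ref{volume}, this yields
\[
 (c\tau)^n\le\vol(P)\le e^{3n}(n+1)^4(s/n)^{n-4}.
\]
Since $\tau^4\ge n^{-2}$, we conclude that $s/n\ge c\tau$.
\end{proof}

\begin{prop}
A polytope $P\subset\R^n$, $n\ge2$, in John's position with $n+1+j$ facets
satisfies $|x_P|\le4j$.
\end{prop}

\begin{proof}
Let the facets be $F_i$, with unit normals $u_i$, lying at distances $h_i\ge1$
from the origin and $\rho_i>0$ from $x_P$. Every contact point is a normal $u_i$
with $h_i=1$. So we may index John's decomposition by the facets, allowing
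$c_i=0$. Put $r=|x_P|$ and
\[
 p_i=\frac{n+1}n\cdot\frac{\rho_i\vol(F_i)}{\vol(P)},\qquad q_i=\frac{n+1}n\,c_i .
\]
We have $p_i\le1$ by Lemma \ref{conevol}. We also have $q_i\le1$, because the
vectors $(u_i,n^{-1/2})$ with weights $c_i$ decompose the identity of
$\R^{n+1}$. Since $\sum\rho_i\vol(F_i)=\sum h_i\vol(F_i)=n\vol(P)$,
\[
 \sum p_i=\sum q_i=\sum q_i\rho_i=n+1,\qquad\sum p_i/\rho_i\le n+1 .
\]
Hence $\sum(1-p_i)=\sum(1-q_i)=j$, and the numbers
$g_i=q_i(\rho_i-1)+p_i(1/\rho_i-1)$ satisfy $\sum g_i\le0$.

If $q_i>0$ then $\rho_i\le1+r$. So for $\rho_i\ge1$,
\[
 g_i=\frac{q_i(\rho_i-1)^2}{\rho_i}-(p_i-q_i)\Big(1-\frac1{\rho_i}\Big)
 \ge\frac{q_i(\rho_i-1)^2}{1+r}-(1-q_i),
\]
while for $\rho_i<1$,
\[
 g_i=\frac{p_i(\rho_i-1)^2}{\rho_i}-(q_i-p_i)(1-\rho_i)
 \ge q_i(\rho_i-1)^2-2(1-p_i).
\]
By \eqref{frame}, $\sum q_i(\rho_i-1)^2\ge r^2$. Summing over $i$ gives
$r^2\le3j(1+r)$. Thus $r=0$ if $j=0$, and $r\le3j+1\le4j$ otherwise.
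\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Covering half of the volume}

We use the following comparison from \cite[Lemmas 4.1 and 4.2]{Huang}, where the
second estimate is credited to Fradelizi, Paouris and Sch\"utt. If $K$ is in
John's position and $X$ is uniform in $K$, then
\begin{equation}\label{compare}
 M_K^2\asymp\E|X|^2,\qquad|x_K|^2\le\E|X|^2\le C(|x_K|^2+n).
\end{equation}

\begin{proof}[Proof of Corollary \ref{maincor}]
The lower bound in (1) is contained in \eqref{lower}. For the upper bound, let
$K$ be in John's position, let $s=s_0-C_1n^{3/14}$, and let
$A=\{x\in K:|x|\ge n-s\}$. We may assume that $A$ is nonempty. Apply Proposition
\ref{expand} with $F=\R^n$. Since $A_\eps\subset(1+\eps)K$,
\[
 \frac{\vol(A)}{\vol(K)}\le\exp\Big(C-\eps n\Big(\frac{s_0}s-1\Big)\Big)
 \le e^{C-C_1/\gamma}.
\]
This is less than $1/2$ if the constant $C_1$ is large enough, and then
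$M_K\le n-s$.

For (2), the regular simplex in John's position has $\E|X|^2=n^2/(n+2)$. So by
\eqref{compare}, the supremum of $M_P$ is of order $\sqrt n+R(n,m)$, and Theorem
\ref{main}(2) gives the first claim. The second claim follows from
\eqref{polyex}, with the choice of $k$ that gave \eqref{gap}.
\end{proof}

\end{document}
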